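\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Classical relaxation of the strongly interacting Rydberg gas at weak dephasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how a driven, dephased Rydberg lattice gas relaxes when its interactions are strong.
The classical rate equation for this system was derived for a dephasing rate $\gamma$ far above the Rabi frequency $\Omega$.
For $\gamma\lesssim\Omega$, large two-dimensional lattices have been treated in the truncated Wigner approximation, which fails once the interaction $V$ exceeds about $10\,\Omega$.
We prove that the rate equation becomes exact for large $V$ and large lattices at every fixed ratio $\gamma/\Omega$, however small.
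The result holds for van der Waals interactions in one and two dimensions.
It covers all spatially averaged local functions of the excitation pattern, and it is uniform in time and in the initial state.
For the fully polarised state and for the N\'eel state, the whole magnetisation curve converges to a function of $\gamma\Omega^2t/V^2$ that does not depend on $\gamma/\Omega$.
Coherent hopping of excitations, whose resonant rate exceeds the classical rates by a factor $\Omega^2/\gamma^2$, is suppressed by the tail of the interaction.
\end{abstract}

\maketitle

\section{Introduction}

In an array of Rydberg atoms, an excited atom shifts its neighbours out of resonance with the driving laser \cite{Browaeys}.
Together with dephasing, this blockade produces slow, kinetically constrained relaxation.
Lesanovsky and Garrahan \cite{LG} showed by second-order perturbation theory that for $\gamma\gg\Omega$ the populations obey a classical rate equation, and they asked how much of the resulting behaviour survives at weaker dephasing.
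The classical equation has since been analysed in detail \cite{Gutierrez}, tested experimentally \cite{Valado} and applied to facilitated arrays \cite{Wen}.
Related adiabatic eliminations are used for dephased Hubbard models \cite{Poletti,Bernier}.

Noel and Lesanovsky \cite{NL} recently studied weak dephasing in one and two dimensions with the truncated Wigner approximation (TWA), a method developed further in Ref.~\cite{NFL}.
At $V/\Omega=10$ they found a magnetisation plateau for the fully polarised initial state and a transient minimum for the N\'eel state.
They also found that the final relaxation time grows as $V^2$ and as $1/\gamma$, and that on small lattices the rate equation describes the final stage even for $\gamma<\Omega$.
These findings are numerical.
Their benchmarks show that the TWA is qualitatively wrong for $V/\Omega\gtrsim10$, so the regime dominated by the constraints was left open.

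Large $V$ alone does not justify the perturbative derivation.
An off-resonant spin flip has a rate of order $\gamma\Omega^2/V^2$.
An excitation can also hop with an amplitude of order $\Omega^2/V$, and such two-spin processes appear at fourth order in the drive \cite{Marcuzzi}.
Between degenerate configurations their rate is of order $\Omega^4/(\gamma V^2)$.
This exceeds the flip rate by a factor $\Omega^2/\gamma^2$ at every $V$, which is a factor of $100$ at the weakest dephasing of Ref.~\cite{NL}.

Here we prove that the rate equation is nevertheless exact for strong van der Waals interactions on large lattices in $d=1,2$, at any fixed $\gamma/\Omega>0$ and at all times (Theorem~\ref{thm:main}).
For both initial states of Ref.~\cite{NL} we obtain
\begin{equation}
\sup_{t\ge0}\big|\langle m_z(t)\rangle-m(\gamma\Omega^2t/V^2)\big|\longrightarrow0,
\label{eq:collapse}
\end{equation}
where $m$ is the magnetisation of a classical process without free parameters (Theorem~\ref{thm:curves}).
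The proof has two parts.
First, entropy production forces the distant spins to fluctuate, and through the interaction tail they detune every hopping process.
Second, the limiting classical equation has a unique solution, even from the polarised state, where all its rates are infinite.

Section~\ref{sec:model} defines the model and the limit.
Section~\ref{sec:method} derives the limiting equation from the Lindblad equation.
Section~\ref{sec:relax} states and proves the two theorems and compares them with Ref.~\cite{NL}, and Sec.~\ref{sec:summary} lists what remains open.
Uniqueness is proved in App.~\ref{app:unique}.

\section{Model}
\label{sec:model}

We use the model of Ref.~\cite{NL}.
There are $N=L^d$ two-level atoms on a periodic hypercubic lattice, with $\hat n_i=(1+\hat\sigma_i^z)/2$ and $m_z=N^{-1}\sum_i\hat\sigma^z_i$.
The jump operators $\sqrt\gamma\,\hat n_i$ give the master equation
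\begin{equation}
\partial_t\rho=-\ii[\hat H,\rho]+\frac\gamma4\sum_i(\hat\sigma_i^z\rho\hat\sigma_i^z-\rho),
\qquad
\hat H=\Omega\sum_i\hat\sigma_i^x+VE(\hat n).
\label{eq:lindblad}
\end{equation}
Here $E(n)=\sum_{i<j}J_{ij}n_in_j$ and $J_{ij}=|i-j|^{-\alpha}$, with $|i-j|$ the shortest Euclidean distance on the torus.
We assume $\alpha>d$ throughout and $\alpha>2d$ in the theorems.
This includes van der Waals interactions, $\alpha=6$, in $d=1,2$.

For a configuration $n$, let $n^A$ be the configuration with the sites in $A$ flipped, and let $\nabla_if(n)=f(n^i)-f(n)$.
A function is \emph{local} if it depends on a fixed finite set of sites.
We write $\mu[f]$ for the mean of $f$ in a distribution $\mu$.
The interaction shift of atom $i$ is $Vh_i$, where
\begin{equation}
h_i(n)=\sum_{j\ne i}J_{ij}n_j\;\le\;h_*=\sum_{j\in\mathbb Z^d\setminus\{0\}}|j|^{-\alpha}.
\end{equation}
The rate equation of Ref.~\cite{LG} reads
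\begin{equation}
\partial_t\mu[f]=\sum_i\mu[\Gamma_i\nabla_if],
\qquad
\Gamma_i=\frac{\gamma\Omega^2}{V^2h_i^2+\gamma^2/4}.
\label{eq:rate}
\end{equation}

We set $\varepsilon=\Omega/V$, $\kappa=\gamma/\Omega$, $\tau=\gamma\Omega^2t/V^2$ and $z=d+2\alpha$.
The \emph{strong-interaction limit} is
\begin{equation}
L\to\infty,\qquad \gamma/V=\kappa\varepsilon\to0,\qquad \kappa\ge\kappa_0,
\label{eq:limit}
\end{equation}
where $\kappa_0>0$ is fixed and arbitrarily small.
No relation between $L$ and $V$ is imposed.
Formally, Eq.~\eqref{eq:rate} then becomes
\begin{equation}
\mu_\tau[f]=\mu_0[f]+\int_0^\tau\mu_s[Gf]\,ds,
\qquad
Gf=\sum_ic_i\nabla_if,\qquad c_i=h_i^{-2}.
\label{eq:forward}
\end{equation}
By a \emph{solution} we mean a weakly continuous family of translation-invariant distributions on $\{0,1\}^{\mathbb Z^d}$ that satisfies $\int_0^T\mu_\tau[c_0]\,d\tau<\infty$ for all $T$ and obeys Eq.~\eqref{eq:forward} for all local $f$.

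We study spatial averages $\bar f$, that is, means of a local function $f$ over its $N$ translates.
We may therefore average the initial state over translations, and we always do so.
Distributions on the torus are extended periodically to $\mathbb Z^d$.
The letter $C$ denotes positive constants that may change from line to line and never depend on $L$, $V$, $\gamma$, $\Omega$ or the initial state.
The lattice ball of radius $r$ about $i$ is $B(i,r)$, and $B_r=B(0,r)$.

\section{Entropy-production approach}
\label{sec:method}

This section proves the following statement.

\begin{proposition}
\label{prop:limit}
Let $\alpha>d$, and take any sequence of parameters obeying \eqref{eq:limit}, with any translation-invariant initial states.
Along a subsequence, the populations $\langle n|\rho|n\rangle$ converge weakly to a solution of Eq.~\eqref{eq:forward}, uniformly on bounded intervals of $\tau$.
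The same holds for the distributions evolved with Eq.~\eqref{eq:rate}.
\end{proposition}

We combine two standard ideas from classical scaling limits: a bound on the total entropy production \cite{GPV}, and perturbed test functions \cite{EK}.

\subsection{Exact hierarchy and bounds on coherences}

For a set of sites $A$ and a function $g$, define
\begin{equation}
\cC_A[g]=\sum_ng(n)\langle n|\rho|n^A\rangle,
\qquad
\Delta_A(n)=E(n^A)-E(n).
\end{equation}
The populations are $\mu=\cC_\emptyset$.
For $A\ne\emptyset$ we write $\cC_A=\varepsilon\nu_A$.
Note that $\Delta_i=(1-2n_i)h_i$ and $|\cC_A[g]|\le\|g\|_\infty$.
Take matrix elements of Eq.~\eqref{eq:lindblad}, and substitute $n\to n^k$ in the term where $\hat\sigma_k^x$ acts from the left.
This gives
\begin{equation}
\kappa\varepsilon^2\,\partial_\tau\cC_A[g]
=\cC_A\Big[\Big(\frac{\ii\Delta_A}{\varepsilon}-\frac{\kappa|A|}2\Big)g\Big]
-\ii\sum_k\cC_{A\triangle\{k\}}[\nabla_kg],
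\label{eq:hierarchy}
\end{equation}
where $\triangle$ is the symmetric difference.

Let $\Lambda(p,q)=(p-q)/\ln(p/q)$ be the logarithmic mean.
It is concave, homogeneous of degree one and increasing in both arguments, and it extends continuously to $p,q\ge0$.

\begin{lemma}
\label{lem:coh}
There is a function $\chi(\tau)\ge0$ with $\int_0^\infty\chi^2d\tau\le4\ln2$ such that
\begin{align}
|\nu_A[g]|&\le\chi\;\mu\big[|g(n)|^2+|g(n^A)|^2\big]^{1/2},
\label{eq:coh1}\\
|\nu_j[(1-n_j)F]|&\le\tfrac12\chi\;\Lambda\big(\mu[(1-n_j)F],\mu[n_jF]\big)^{1/2}.
\label{eq:coh2}
\end{align}
Here $A\neq\emptyset$ and $g$ are arbitrary, and $F$ is any function with $0\le F\le1$ that does not depend on $n_j$.
\end{lemma}

\begin{proof}
Let $\rho'=\hat\sigma_j^z\rho\hat\sigma_j^z$ and set $\varepsilon^2\chi^2=D(\rho\|\rho')$, the quantum relative entropy.
By translation invariance it does not depend on $j$.
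For states of full rank, the von Neumann entropy obeys $dS/dt=(\gamma N/4)D(\rho\|\rho')$.
Since $0\le S\le N\ln2$ and $d\tau=\gamma\varepsilon^2dt$, the integral bound follows.
It extends to all initial states by lower semicontinuity of $D$ and Fatou's lemma.

Choose $j\in A$ and let $O=(\prod_{i\in A}\hat\sigma_i^x)\,g(\hat n)$.
This operator anticommutes with $\hat\sigma^z_j$, so $2\cC_A[g]=\mathrm{Tr}\,O(\rho-\rho')$.
Insert
$\rho-\rho'=(\sqrt\rho-\sqrt{\rho'})\sqrt\rho+\sqrt{\rho'}(\sqrt\rho-\sqrt{\rho'})$.
The Cauchy--Schwarz inequality gives
\begin{equation*}
2|\cC_A[g]|\le\|\sqrt\rho-\sqrt{\rho'}\|_2\,
\big(\mu[|g(n^A)|^2]^{1/2}+\mu[|g(n)|^2]^{1/2}\big).
\end{equation*}
The standard bound $D(\rho\|\rho')\ge-2\ln\mathrm{Tr}\sqrt\rho\sqrt{\rho'}\ge\|\sqrt\rho-\sqrt{\rho'}\|_2^2$ now yields Eq.~\eqref{eq:coh1}.

For Eq.~\eqref{eq:coh2}, apply the channel
$\rho\mapsto\mathrm{Tr}_{\ne j}(F\rho)\oplus\mathrm{Tr}_{\ne j}((1-F)\rho)$.
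It commutes with conjugation by $\hat\sigma^z_j$ and cannot increase $D$ \cite{Lindblad}.
Both blocks contribute a non-negative amount to $D$.
The first block is a $2\times2$ matrix with diagonal entries $p=\mu[(1-n_j)F]$ and $q=\mu[n_jF]$, and with off-diagonal entry $x=\cC_j[(1-n_j)F]$.
Its Bloch vector has length $r\ge|p-q|/(p+q)$, and it contributes
\begin{equation*}
\frac{8|x|^2}{p+q}\,\frac{\operatorname{artanh}r}{r}\ge\frac{4|x|^2}{\Lambda(p,q)},
\end{equation*}
because $r^{-1}\operatorname{artanh}r$ is increasing.
\end{proof}

Call $g$ \emph{regular} if it is a fixed Lipschitz function of finitely many of the variables $n_j$ and $h_j$.
Then $\|\nabla_kg\|_\infty\le C(1+|k|)^{-\alpha}$, and the torus version of $g$ converges uniformly to its version on $\mathbb Z^d$.
Integrate Eq.~\eqref{eq:hierarchy} for $|A|=1,2$ and use Eq.~\eqref{eq:coh1}.
The left-hand side is $O(\kappa\varepsilon^2)$, the damping term is $O(\kappa\varepsilon)$, and the coherences in the last sum contribute $O(\varepsilon)$.
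In the limit \eqref{eq:limit}, every regular $g$ therefore satisfies
\begin{align}
\int_0^T\nu_i[\Delta_ig]\,d\tau&=\int_0^T\mu[\nabla_ig]\,d\tau+o(1),
\label{eq:one}\\
\int_0^T\nu_{ik}[\Delta_{ik}g]\,d\tau&=o(1).
\label{eq:two}
\end{align}

\subsection{Isolated excitations}

The rates $c_i$ are large in dilute regions.
The next lemma shows that in such regions creation outweighs removal.

\begin{lemma}
\label{lem:shell}
For an excited site $j\in\mathbb Z^d$ with $h_j>0$, let $r_j=h_j^{-1/\alpha}$ and $A_j=\{k:r_j/4\le|k-j|<r_j/2\}$.
The shells $A_j$ are disjoint and contain no excitations.
There is a constant $r_0$ such that, for all $M\in(0,\infty]$,
\begin{equation}
\sum_{k\in A_j}\min(c_k,M)\ge2^{\alpha+3}\min(c_j,M)
\qquad\text{if }r_j\ge r_0.
\label{eq:shell}
\end{equation}
Moreover, with $\phi=\min(c_0,M)$, every translation-invariant $\mu$ with $\mu[\phi]<\infty$ obeys
\begin{equation}
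\mu[(1-2n_0)\phi]\ge\tfrac12\mu[\phi]-C\mu[n_0].
\label{eq:transport}
\end{equation}
\end{lemma}

\begin{proof}
Every other excitation $l$ has $|l-j|\ge r_j$, which gives the first claim.
For $k\in A_j$ it also gives $|k-l|\ge|j-l|/2$, so $h_k\le(2^\alpha+4^\alpha)h_j$.
Equation~\eqref{eq:shell} follows because $|A_j|\to\infty$ as $r_j\to\infty$.

Under a translation-invariant law there are almost surely no excitations or infinitely many, so $h_j>0$ at excited sites.
Excitations with $r_j<r_0$ have $c_j\le r_0^{2\alpha}$.
For the others, take the mean of Eq.~\eqref{eq:shell}, translate each $k$ to the origin, and use that the shells are disjoint.
This gives $\mu[n_0\phi]\le\frac14\mu[\phi]+r_0^{2\alpha}\mu[n_0]$, and hence Eq.~\eqref{eq:transport}.
\end{proof}

\subsection{Derivation of the limiting equation}

We now prove Proposition~\ref{prop:limit}.

\emph{Step 1: test functions and compactness.}
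Let $\tilde n$ be obtained from $n$ by deleting every excitation that has no other excitation within distance $R$.
For local $f$ put $f_R(n)=f(\tilde n)$, which is again local.
The deleted excitations are more than $R$ apart, so every translation-invariant $\mu$ satisfies
\begin{equation}
|\mu[f]-\mu[f_R]|\le CR^{-d}.
\label{eq:cutoff}
\end{equation}
If $\nabla_if_R\neq0$, some site other than $i$ in $B(i,R)$ is excited, so $h_i\ge R^{-\alpha}$.
Hence $g_i=\nabla_if_R/\Delta_i$, set to zero where the numerator vanishes, is regular.
It satisfies $\nabla_ig_i=0$, and it vanishes for all but finitely many $i$.
Adding the equations \eqref{eq:hierarchy} for $\mu[f_R]$ and $\varepsilon\cC_i[g_i]$ gives the exact identity
\begin{equation}
\partial_\tau\Big(\mu[f_R]+\varepsilon\sum_i\cC_i[g_i]\Big)
=-\frac12\sum_i\nu_i[g_i]-\frac{\ii}{\kappa}\sum_i\sum_{k\ne i}\nu_{ik}[\nabla_kg_i].
\label{eq:exact}
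\end{equation}
Its right-hand side is bounded by $C(1+\kappa_0^{-1})\chi$.
Thus $\mu[f_R]$ is uniformly H\"older continuous in $\tau$, up to an error $O(\varepsilon)$.
By Eq.~\eqref{eq:cutoff}, the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges locally uniformly to a weakly continuous family $\mu_\tau$.
Fix $T$ and write $\bar\mu=\int_0^T\mu_\tau\,d\tau$ for this limit.

Apply Eq.~\eqref{eq:one} to $g=g_i/\Delta_i=c_i\nabla_if_R$, for which $\nabla_ig=-2g$.
The time integral of the first term on the right of Eq.~\eqref{eq:exact} then tends to $\bar\mu[Gf_R]$.
The second term contains the hopping processes and has no small prefactor.
The next two steps show that its integral tends to zero.

\emph{Step 2: no spin is frozen.}
Let $0\le F\le1$ be local and independent of $n_j$, and put $p=\bar\mu[(1-n_j)F]$ and $q=\bar\mu[n_jF]$.
Equation~\eqref{eq:one} with $g=(1-n_j)F$ gives
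$q-p=\lim\int_0^T\nu_j[(1-n_j)h_jF]\,d\tau$.
Apply Eq.~\eqref{eq:coh2} to $h_jF/h_*\le F$.
The Cauchy--Schwarz inequality in $\tau$ and the properties of $\Lambda$ give
\begin{equation}
(p-q)^2\le h_*^2\,\Lambda(p,q).
\end{equation}
By approximation in $L^1(\bar\mu)$ this holds for measurable $F$ as well.
For $p>0$ it implies $q\ge p\min(\frac12,e^{-2h_*^2/p})$, and the same holds with $p$ and $q$ exchanged.
Split any set $Y$ of configurations according to the value of $n_j$, and apply this bound to the heavier part.
With $Y^j=\{n^j:n\in Y\}$ we obtain
\begin{equation}
\bar\mu(Y)>0\quad\Longrightarrow\quad\inf_j\bar\mu(Y^j)>0.
\label{eq:quasi}
\end{equation}

\emph{Step 3: resonances have zero weight.}
Fix $i\neq k$.
If $n_i=n_k$, then $|\Delta_{ik}|\ge J_{ik}$.
Otherwise $\Delta_{ik}=\pm b$, where $b=\sum_{j\ne i,k}(J_{ij}-J_{kj})n_j$.
Let $Y=\{b=0\}$.
On $Y^j$ we have $|b|=|J_{ij}-J_{kj}|$.
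These numbers take infinitely many distinct values, since far out on the line through $i$ and $k$ they are non-zero and tend to zero.
Thus infinitely many of the sets $Y^j$ are pairwise disjoint.
As $\bar\mu$ has finite mass, Eq.~\eqref{eq:quasi} forces $\bar\mu(Y)=0$.
Hence $\bar\mu(\Delta_{ik}=0)=0$.

For regular $g$ and $\eta>0$, decompose
\begin{equation*}
g=\Delta_{ik}\,\frac{\Delta_{ik}\,g}{\Delta_{ik}^2+\eta^2}+\frac{\eta^2g}{\Delta_{ik}^2+\eta^2}.
\end{equation*}
Use Eq.~\eqref{eq:two} for the first part and Eq.~\eqref{eq:coh1} for the second.
Since $|\Delta_{ik}|$ is unchanged when both spins are flipped,
\begin{equation}
\limsup\Big|\int_0^T\nu_{ik}[g]\,d\tau\Big|
\le C\|g\|_\infty\,\bar\mu\Big[\frac{\eta^2}{\Delta_{ik}^2+\eta^2}\Big]^{1/2}.
\end{equation}
The right-hand side vanishes as $\eta\to0$.
The time-integrated terms of the sum over $k$ in Eq.~\eqref{eq:exact} are bounded by $C(1+|k|)^{-\alpha}$, so the whole sum tends to zero.
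This proves Eq.~\eqref{eq:forward} for the functions $f_R$.

\emph{Step 4: the rates are integrable.}
For finite $M$ the function $\phi=\min(c_0,M)$ is regular and satisfies $h_0^2\phi^2\le\phi$.
Equations~\eqref{eq:one} and \eqref{eq:coh1} with $g=(1-2n_0)\phi$ give
\begin{equation}
\bar\mu[(1-2n_0)\phi]\le C\bar\mu[\phi]^{1/2}.
\label{eq:imbalance}
\end{equation}
Together with Eq.~\eqref{eq:transport}, this yields $\bar\mu[\phi]\le C(1+T)$ uniformly in $M$.
Hence $\bar\mu[c_0]<\infty$.
In particular, $\bar\mu$-almost every configuration has infinitely many excitations.

\emph{Step 5: removal of the cutoff.}
Let $f$ have support $S$, and let $R\to\infty$.
For $k\in S$, dominated convergence gives $\bar\mu[c_k\nabla_kf_R]\to\bar\mu[c_k\nabla_kf]$.
For $k\notin S$, the difference $\nabla_kf_R$ vanishes unless some excited $j\in S\cap B(k,R)$ has no excitation in $B(j,R)\setminus\{j,k\}$.
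By translation invariance, these terms sum to at most $C\bar\mu[c_0U_R]$.
Here $U_R$ counts the excited sites $j\in B_R\setminus\{0\}$ with no excitation in $B(j,R)\setminus\{j,0\}$.

Such sites are more than $R$ apart, so $U_R\le C$.
If $U_R\ge1$, then for a fixed fraction of the sites $x\in B_{2R}$ the ball $B(x,R/2)$ holds at most two excitations.
Markov's inequality gives
$\bar\mu(U_R\ge1)\le C\bar\mu(\sum_{j\in B_{R/2}}n_j\le2)\to0$.
Therefore $\bar\mu[c_0U_R]\to0$, and Eq.~\eqref{eq:forward} holds for $f$.

\emph{The rate equation.}
In the variable $\tau$, the rates in Eq.~\eqref{eq:rate} are $(h_i^2+\delta^2)^{-1}$ with $\delta=\gamma/2V\to0$.
They converge uniformly to $c_i$ where $\nabla_if_R\neq0$, which replaces Steps 1--3.
The Shannon entropy per site can grow by at most $\ln2$, and $\Lambda(p,q)\le(p+q)/2$.
Hence
\begin{equation*}
\int_0^\infty d\tau\sum_n\frac{1}{h_0^2+\delta^2}\,\frac{(\mu(n)-\mu(n^0))^2}{\mu(n)+\mu(n^0)}\le\ln2 .
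\end{equation*}
The Cauchy--Schwarz inequality turns this into Eq.~\eqref{eq:imbalance} for the limit, and Steps 4 and 5 apply as before.
\qed

\section{Relaxation dynamics}
\label{sec:relax}

\subsection{Equivalence of quantum and classical relaxation}

Proposition~\ref{prop:limit} shows that the two evolutions solve the same equation in the limit.
They could still select different solutions, because the rates are unbounded and the standard existence and uniqueness theory \cite{Liggett} does not apply.
The issue is sharpest for the polarised state.
Its first excitations are created coherently, and their correlations might be passed on to all later stages.
The following statement, proved in App.~\ref{app:unique}, excludes this.

\begin{proposition}
\label{prop:unique}
Let $\alpha>2d$.
Two solutions of Eq.~\eqref{eq:forward} with the same initial distribution coincide.
\end{proposition}

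\begin{theorem}
\label{thm:main}
Let $\alpha>2d$, let $f$ be local, and let $\kappa_0,\eta>0$.
There is a constant $M$ with the following property.
If $\gamma\ge\kappa_0\Omega$, $V\ge M\gamma$ and $L\ge M$, then for every initial density matrix
\begin{equation}
\sup_{t\ge0}\big|\langle\bar f\rangle_{\rm q}(t)-\langle\bar f\rangle_{\rm cl}(t)\big|\le\eta .
\end{equation}
Here $\langle\cdot\rangle_{\rm q}$ is computed from Eq.~\eqref{eq:lindblad}, and $\langle\cdot\rangle_{\rm cl}$ from Eq.~\eqref{eq:rate} with the same initial populations.
\end{theorem}

\begin{proof}
Let $S$ be the support of $f$ and $\pi$ the uniform distribution.
We first show that every solution obeys
\begin{equation}
|\mu_\tau[f]-\pi[f]|\le\|f\|_\infty\sqrt{2|S|\ln2}\;e^{-2\tau/h_*^2}.
\label{eq:decay}
\end{equation}
Restrict $\mu_0$ to a box of side $L$ and average over the translations of the torus.
By Propositions~\ref{prop:limit} and \ref{prop:unique}, the evolutions \eqref{eq:rate} of these distributions converge to $\mu_\tau$.
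Their rates are symmetric and at least $c=(h_*^2+\delta^2)^{-1}$.
Independent flips at rate $c$ dissipate the relative entropy with respect to $\pi$ at rate at least $4c$ \cite{BT}, and larger symmetric rates only increase the dissipation.
The relative entropy is therefore at most $Ne^{-4c\tau}\ln2$.
By Shearer's inequality \cite{Shearer} for the translates of $S$, the marginal on $S$ carries at most a fraction $|S|/N$ of it.
Pinsker's inequality then gives Eq.~\eqref{eq:decay}.

Suppose the theorem fails.
Then there is a sequence obeying \eqref{eq:limit}, with rescaled times $\tau_l$, at which the difference exceeds $\eta$.
If $\tau_l$ has a bounded subsequence, both evolutions converge along a further subsequence to solutions with the same initial distribution.
These coincide by Proposition~\ref{prop:unique}, which is a contradiction.
If $\tau_l\to\infty$, apply Proposition~\ref{prop:limit} with the states at time $\tau_l-T$ as initial states.
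By Eq.~\eqref{eq:decay}, both limits at time $T$ lie within $Ce^{-2T/h_*^2}$ of $\pi[f]$.
For large $T$ this is again a contradiction.
\end{proof}

\subsection{Magnetisation relaxation}

Let $m_\downarrow(\tau)$ be the value of $2\mu_\tau[n_0]-1$ for the solution that starts from the empty configuration.
Define $m_{\rm N}(\tau)$ in the same way for the equal mixture of the two N\'eel configurations.
These continuous functions depend only on $d$ and $\alpha$.

\begin{theorem}
\label{thm:curves}
Let $d\in\{1,2\}$ and $\alpha>2d$.
In the limit \eqref{eq:limit}, Eq.~\eqref{eq:collapse} holds with $m=m_\downarrow$ for the fully polarised state, and with $m=m_{\rm N}$ for the N\'eel state on lattices of even side.
Both functions obey $|m(\tau)|\le\sqrt{2\ln2}\,e^{-2\tau/h_*^2}$.
Furthermore,
\begin{gather}
C^{-1}\tau^{d/z}\le1+m_\downarrow(\tau)\le C\tau^{d/z}\qquad(0\le\tau\le1),
\label{eq:power}\\
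m_{\rm N}'(0)=-\frac{1}{h_*^2}\Big[2^{2\alpha/d}-(1-2^{-\alpha/d})^{-2}\Big]<0.
\label{eq:slope}
\end{gather}
\end{theorem}

\begin{proof}
Convergence on bounded intervals follows from Propositions~\ref{prop:limit} and \ref{prop:unique}.
Large times are treated as in the proof of Theorem~\ref{thm:main}, and the exponential bound is Eq.~\eqref{eq:decay}.

We prove Eq.~\eqref{eq:power} for any solution that starts from the empty configuration, without using uniqueness.
Write $p(\tau)=\mu_\tau[n_0]$.
Let $N_q$ be the number of excitations in a cube $q$ of side $D$.
The function $\max(N_q,1)$ increases only through a creation in a cube that is already occupied.
At such a site $c_k\le CD^{2\alpha}$, so
\begin{equation}
G\max(N_q,1)\le CD^z.
\label{eq:cube}
\end{equation}
Thus $D^dp\le1+C\tau D^z$.
Equation~\eqref{eq:transport} gives $p'\ge\frac12\mu_\tau[c_0]-Cp$ for almost every $\tau$.
Choosing $D=\lfloor\tau^{-1/z}\rfloor$, we find for $\tau\le1$
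\begin{equation}
p(\tau)\le C\tau^{d/z},\qquad\int_0^\tau\mu_s[c_0]\,ds\le C\tau^{d/z}.
\label{eq:apriori}
\end{equation}

For the lower bound, let $p>0$ be small and put $r=C^{-1}p^{-1/d}$ with $C$ large.
The ball $B_r$ is empty with probability at least $3/4$.
The mean field at the origin from outside this ball is at most $Cpr^{d-\alpha}\le Cp^{\alpha/d}$.
Markov's inequality gives $\mu_\tau[c_0]\ge C^{-1}p^{-2\alpha/d}$.
Also $p>0$ for almost every $\tau$, since $\mu_\tau[c_0]$ is finite.
Hence $(p^{z/d})'\ge C^{-1}$ almost everywhere while $p$ lies below a fixed constant, which proves Eq.~\eqref{eq:power}.

In a N\'eel configuration, the field is $h_{\rm o}=2^{-\alpha/d}h_*$ on occupied sites and $h_{\rm e}=h_*-h_{\rm o}$ on empty sites.
Take $\tilde n$ from Step 1 with $R=4$.
It equals $n$ on the N\'eel configurations and after any single flip, and $G\tilde n_0$ is continuous.
So $2\mu_\tau[\tilde n_0]$ has slope $h_{\rm e}^{-2}-h_{\rm o}^{-2}$ at $\tau=0$.
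Let $F$ indicate that no excitation in $B_4$ has a partner within distance $2$.
Then $0\le n_0-\tilde n_0\le F$.
The function $F$ has the form $f_R$ with $R=2$, so $GF$ is continuous, and both $F$ and $GF$ vanish on the N\'eel configurations.
Thus $\mu_\tau[F]=o(\tau)$, and Eq.~\eqref{eq:slope} follows.
\end{proof}

\subsection{Comparison with the truncated Wigner results}

Reference~\cite{NL} observed that the late part of the relaxation collapses when time is divided by $V^2$, and that the final relaxation time scales as $1/\gamma$.
Theorem~\ref{thm:curves} proves both scalings in the strong-interaction limit and extends the collapse to the whole curve.
The same curve applies throughout the range $\kappa_0\Omega\le\gamma\ll V$.
At strong interactions, therefore, nothing changes at $\gamma\sim\Omega$, and the turnover to the quantum Zeno regime cannot occur while $\gamma\ll V$.

For the polarised state, Ref.~\cite{NL} found the onset of a plateau at $\langle m_z\rangle\simeq-0.62$ in $d=2$ and suggested that coherent processes generate longer-ranged constraints.
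Our results show that no coherent plateau at a fixed value above $-1$ survives as $V$ grows.
Indeed, Eqs.~\eqref{eq:collapse} and \eqref{eq:power} give $\langle m_z\rangle\to-1$ at all times $t=o(V^2/\gamma\Omega^2)$.
At later times the quantum curve has exactly the features of the classical one.
In the simulations of Ref.~\cite{LG}, these include a hard-dimer plateau in $d=1$ and no clear plateau in $d=2$.
The exponents in Eq.~\eqref{eq:power}, $1/13$ and $1/7$ for $\alpha=6$, are those predicted for the classical model in Refs.~\cite{LG,Gutierrez}.

For the N\'eel state, Eq.~\eqref{eq:slope} and the exponential bound show that $m_{\rm N}$ has a strictly negative minimum.
The transient minimum of Ref.~\cite{NL} thus persists at arbitrarily strong interactions.
Its depth becomes independent of $\gamma/\Omega$, and the coherent oscillations of the magnetisation disappear.

\section{Summary and outlook}
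\label{sec:summary}

We have shown that large Rydberg lattices with strong van der Waals interactions relax classically in one and two dimensions, even when the drive is much stronger than the dephasing.
Kinetic Monte Carlo simulation of Eq.~\eqref{eq:rate} is therefore asymptotically exact in the regime where the TWA fails.
This holds for the magnetisation and for spatially averaged density correlations at any fixed distance.
The infinite range of the interaction enters in Step 3, where distant spins lift the degeneracies that would permit coherent hopping.
That step does not apply to truncated interactions or to a lattice of fixed size.

Three questions remain open.
First, the proof uses compactness and gives no value for the constant $M$ in Theorem~\ref{thm:main}.
It therefore does not quantify the corrections at $V/\Omega=10$, and it does not conflict with the coherent effects seen there in Ref.~\cite{NL}.
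Second, the ratio $\gamma/\Omega$ is bounded below, so the limit $\gamma\to0$ at fixed $V$ is not covered.
Third, van der Waals interactions in $d=3$ have $\alpha=2d$.
There Proposition~\ref{prop:limit} still shows that every limit obeys the classical equation, but we have not proved that its solution is unique.

\appendix

\section{Uniqueness of the classical dynamics}
\label{app:unique}

We prove Proposition~\ref{prop:unique} with the basic coupling of interacting particle systems \cite{Liggett}.
We first show that a large group of common excitations screens a region from outside disagreements.
We then show that two copies started from the empty configuration have a fixed chance of forming such a group at every length scale.
The second step is a multiscale version of Doeblin's coupling argument.

\subsection{Coupling two solutions}

Let $\mu_\tau$ and $\mu'_\tau$ be solutions with $\mu_0=\mu_0'$.
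There is a translation-invariant process $(n(\tau),n'(\tau))$ with these marginals, with $n(0)=n'(0)$, and with the following jump intensities.
Site $i$ flips in both copies at rate $\min(c_i,c_i')$, where $c_i'=c_i(n')$.
It flips only in the copy with the larger rate at rate $|c_i-c'_i|$.
Distinct sites never flip together.

To construct it, note that $\pi$ is a stationary solution, so $\mu^L=(1-L^{-1})\mu+L^{-1}\pi$ is a solution.
Its marginal on $B_L$ obeys a finite master equation with rates $\bar c_i=\mu^L_\tau[c_i\,|\,n_{B_L}]$.
Every configuration of $B_L$ has weight at least $2^{-|B_L|}/L$, so these rates are integrable in time.
The marginal is therefore the law of the Markov chain with these rates.
Do the same for $\mu'$, start both chains from the same configuration, and couple them as above.
Extend them by zero outside $B_L$ and shift them by a uniformly random vector in $B_{L/2}$.

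For fixed $M$, the function $\min(c_i,M)$ is uniformly continuous on configuration space.
Hence $\min(\bar c_i,M)-\min(c_i,M)\to0$ uniformly as the distance from $i$ to the boundary grows.
By Jensen's inequality,
$\E\int_0^T(\bar c_i-M)_+d\tau\le\int_0^T\mu_\tau^L[(c_0-M)_+]\,d\tau$,
which tends to zero as $M\to\infty$, uniformly in $L$.
These two facts give tightness by Aldous' criterion, and they allow the martingale identities for local functions to pass to a limit \cite{EK}.
Any limit point is the required process.

The mean $\E\int_0^Tc_j\,d\tau$ is finite and independent of $j$.
Dynkin's formula therefore extends to continuous functions with $\sum_j\|\nabla_jF\|_\infty<\infty$.
We call its integrand the drift, and we write $\delta_j=|n_j-n_j'|$.

\subsection{Screening}

\begin{lemma}
\label{lem:screen}
Let $\alpha>2d$.
For all $\eta,T,A>0$ there is an integer $m$ with the following property.
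Suppose that at some fixed time the two copies agree on $B_D$, have at least $m$ excitations there, and satisfy
\begin{equation}
\sum_j\delta_j\,(1+|j|/D)^{-\alpha}\le A.
\label{eq:tail}
\end{equation}
Then, with conditional probability at least $1-\eta$, they agree on $B_{D/2}$ throughout the following time interval of length $T$.
\end{lemma}

\begin{proof}
Call the initial time $0$ and condition on the past.
Constants may depend on $T$ and $A$.
Since $\alpha>2d$, we can fix $a,\beta>0$ with
\begin{equation}
a+\beta<1,\qquad a(\alpha-d)>d+2\beta.
\label{eq:exponents}
\end{equation}
For $\alpha=6$ and $d\le2$, one may take $a=3/4$ and $\beta=1/8$.
Let $K_0$ be large, and choose $m>\max\{|B_{K_0^2}|,(1+2K_0)^\alpha\ln^2K_0\}$.
Then $D\ge K_0^2$.

We use a shrinking length $\ell(\tau)$ with $\ell(0)=D/K_0$, and we put $K=D/\ell$ and $\lambda=-\ell'/\ell=K'/K$.
Set $\lambda=\ell^zK^{-\beta}$ as long as this exceeds $1$, and $\lambda=0$ afterwards.
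Then $\ell^z=K^\beta\max(\lambda,1)$ at all times.
While $\ell$ shrinks we have $(1/\lambda)'=z+\beta$, so $\tau\lambda\le1$.
It follows that, for $\tau\le T$ and $y>0$,
\begin{equation}
\tau\ell^z\le CK^\beta,
\qquad
\int_0^T\ell^zK^{-\beta-y}d\tau\le\int_0^T(1+\lambda)K^{-y}d\tau\le(T+y^{-1})K_0^{-y}.
\label{eq:clock}
\end{equation}

\emph{(i) The fields stay above $\ell^{-\alpha}$.}
Fix a site $i$, and let $w_j=(1+|j-i|/\ell)^{-\alpha}$ and $u=u_i=\sum_jw_jn_j$.
Suppose that $u\ge2$.
Since $|j-k|\le(\ell+|j-i|)(1+|k-i|/\ell)$, every site $j$ has
\begin{equation}
h_j\ge(u-1)(\ell+|j-i|)^{-\alpha}\ge(\ell+|j-i|)^{-\alpha}.
\label{eq:hlower}
\end{equation}
Thus $r_j\le\ell+|j-i|$, and $w_k\ge2^{-\alpha}w_j$ on the shell $A_j$.
In $e^{u}Ge^{-u}$, a removal at $j$ contributes at most $2c_jw_j$, and a creation at $k$ contributes at most $-c_kw_k/2$.
By Eq.~\eqref{eq:shell}, half of the creation terms absorb all removals with $r_j\ge r_0$.
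Hence
\begin{equation}
e^{u}Ge^{-u}\le Cu-\frac14\sum_k(1-n_k)c_kw_k.
\end{equation}

Suppose also that $u\le\ln^2K$.
The ball $B(i,2\ell)$ contains at most $3^\alpha u$ excitations.
At least half of the sites of $B(i,\ell)$ therefore lie at distance at least $r=C^{-1}\ell u^{-1/d}$ from all of them.
Here $r\ge1$ for large $K_0$, because $\ell\ge K^{\beta/z}$.
Averaged over these sites, the field of those excitations is at most $Cu\,r^{d-\alpha}\ell^{-d}\le Cr^{-\alpha}$.
The excitations outside $B(i,2\ell)$ add at most $3^\alpha u\ell^{-\alpha}\le Cr^{-\alpha}$.
Jensen's inequality gives $\sum_k(1-n_k)c_kw_k\ge C^{-1}\ell^zu^{-2\alpha/d}$.

Using $\partial_\tau w_j\ge-\alpha\lambda w_j$, we obtain for $u\ge2$ and large $K_0$
\begin{equation}
(\partial_\tau+G)\big(\ell^{-d}e^{-u}\big)
\le\ell^{-d}e^{-u}\Big[C(1+\lambda)u-C^{-1}\ell^zu^{-2\alpha/d}\,\mathbf 1_{u\le\ln^2K}\Big]
\le\ell^{-d}(1+\lambda)K^{-d-1}.
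\end{equation}
Indeed, the bracket is negative for $u\le\ln^2K$, because $\ell^z\ge K^\beta(1+\lambda)/2$.
For larger $u$ we have $Cue^{-u}\le K^{-d-1}$.

Let $\Psi=\ell^{-d}\sum_{i\in B_D}(e^{-u_i}+e^{-u_i'})$.
Let $\theta$ be the first time at which $u_i\le2$ or $u'_i\le2$ for some $i\in B_D$.
By the choice of $m$, all $u_i(0)$ and $u_i'(0)$ on $B_D$ exceed $\ln^2K_0$, so $\Psi(0)\le K_0^{-1}$.
Before $\theta$, the drift of $\Psi$ is at most $C(1+\lambda)/K$.
At time $\theta$ we have $\Psi\ge C^{-1}$, because $u_k\le2^\alpha u_i$ for $k\in B(i,\ell)$.
Optional stopping and Eq.~\eqref{eq:clock} give $\mathbb P(\theta\le T)\le C/K_0$.
Before $\theta$, Eq.~\eqref{eq:hlower} gives $h_i,h_i'\ge\ell^{-\alpha}$ on $B_D$, and therefore
\begin{equation}
|c_i-c_i'|\le2\ell^{2\alpha}\sum_{j\ne i}\delta_j\min\{1,(\ell/|i-j|)^\alpha\}.
\label{eq:lipschitz}
\end{equation}

\emph{(ii) Distant disagreements are dilute.}
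Fix $\tau\le T$ and a cube $q$ of side $\lceil\ell(\tau)\rceil$, anywhere in the lattice.
Call a flip in $q$ slow if another site of $q$ is excited at that moment.
Slow flips have total rate at most $C\ell(\tau)^z$.
All other flips switch between $N_q=0$ and $N_q=1$.

The number of sites of $q$ at which $n(\tau)\ne n(0)$ is at most two plus the number of slow flips.
This is clear if all flips are slow.
Otherwise $q$ is empty at some moment, and then $N_q(0)+N_q(\tau)$ obeys the same bound.
By Eq.~\eqref{eq:clock}, the mean number of changed sites in $q$ is at most $CK^\beta$ in each copy.

Put $\xi=\ell K^a=DK^{a-1}$.
Summing over cubes, we find for $i\in B_D$
\begin{equation}
\E\sum_{|j-i|>\xi}J_{ij}\delta_j\le CK^\beta\ell^{-d}\xi^{d-\alpha},
\qquad
\E\sum_{j\in B_{2D}}\delta_j\le CK^{d+\beta}.
\label{eq:far}
\end{equation}
These bounds include the initial disagreements.
By Eq.~\eqref{eq:tail}, they contribute at most $3^\alpha A\xi^{-\alpha}$ to the first sum and $3^\alpha A$ to the second.

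\emph{(iii) Disagreements move slowly.}
Let $X(0)=3D/4$ and $X'=-C_1\xi\ell^z$, with a constant $C_1$ fixed below.
By Eqs.~\eqref{eq:exponents} and \eqref{eq:clock}, $X(T)\ge D/2$ for large $K_0$.
Define
\begin{equation}
\Phi=\sum_{j\in B_D}\delta_j\varphi_j,
\qquad
\varphi_j=\exp\big[-(|j|-X)_+/\xi\big].
\end{equation}
Let $\vartheta$ be the first time at which the copies disagree in $B_{X(\tau)}$.
Then $\Phi(0)=0$ and $\Phi(\vartheta)\ge1$.
Before $\vartheta$, every disagreement lies outside $B_X$.
There $\partial_\tau\varphi_j\le-C_1\ell^z\varphi_j$, since $\xi$ does not increase.

Before $\theta$, new disagreements contribute at most $\sum_{i\in B_D}\varphi_i|c_i-c_i'|$ to the drift, which we bound by Eq.~\eqref{eq:lipschitz}.
For $|i-j|\le\xi$ we have $\varphi_i\le e\varphi_j$.
These terms sum to at most $C_1\ell^z\sum_{j\in B_{2D}}\delta_j\varphi_j$, with $C_1$ depending only on $d$ and $\alpha$.
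This fixes $C_1$.
The part with $j\in B_D$ is cancelled by $\partial_\tau\varphi_j$, and the remaining $j$ have $\varphi_j\le\exp(-K^{1-a}/4)$.
For the terms with $|i-j|>\xi$ we use $\varphi_i\le1$.
By Eq.~\eqref{eq:far}, the mean drift of $\Phi$, stopped at $\min(\theta,\vartheta)$, is at most
\begin{equation}
C\ell^zK^{d+\beta}e^{-K^{1-a}/4}+CD^d\ell^{3\alpha}K^\beta\ell^{-d}\xi^{d-\alpha}
\le C\ell^zK^{d+\beta-a(\alpha-d)}.
\end{equation}
By Eqs.~\eqref{eq:exponents} and \eqref{eq:clock}, its integral over $[0,T]$ tends to zero as $K_0\to\infty$.
So does $\mathbb P(\vartheta\le\min(\theta,T))$.
Together with (i), this proves the lemma.
\end{proof}

Almost surely, $n(0)=n'(0)$ either is empty or has infinitely many excitations.
In the second case Lemma~\ref{lem:screen} applies for all large $D$.
Since $\eta$ and $T$ are arbitrary, the copies then agree at all times.

\subsection{The fully polarised state}

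We now condition on $n(0)=n'(0)$ being empty.
The conditioned process is translation invariant, and its marginals are solutions.
They therefore obey Eq.~\eqref{eq:apriori}.
Fix $\eta>0$ and $T>0$.

\emph{Starting conditions at scale $D$.}
Let $b$ be a large constant and $D$ a large integer.
By Eq.~\eqref{eq:apriori}, there is a deterministic time $\tau_D\in[\frac12(bD)^{-z},(bD)^{-z}]$ at which
\begin{equation}
\E(n_0+n_0')\le C(bD)^{-d},\qquad\E(c_0+c'_0)\le C(bD)^{2\alpha}.
\end{equation}
Let $Q=[-b'D,b'D)^d$, where $b'$ is a large integer.
Let $\mathcal G_D$ be the event that at time $\tau_D$ each copy has at least two excitations in $Q$, and that
\begin{equation}
\sum_j(n_j+n_j')(1+|j|/D)^{-\alpha}<2^{-\alpha}.
\label{eq:good}
\end{equation}
On this event $B_D$ is empty in both copies.

We can choose $b$ and $b'$, independently of $D$, so that $\mathbb P(\mathcal G_D)\ge1-\eta$.
Indeed, Eq.~\eqref{eq:good} fails with probability at most $Cb^{-d}$.
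The field $h_0$ is below $(b^2D)^{-\alpha}$ with probability at most $Cb^{-2\alpha}$.
The part of $h_0$ due to sites beyond distance $yD$ reaches this value with probability at most $Cb^{2\alpha-d}y^{d-\alpha}$.
Taking first $b$ and then $y$ large, $B_{yD}$ contains an excitation with probability as close to one as we wish.
The same holds for a disjoint translate of this ball and for the second copy, and we let $Q$ contain both balls.

\emph{A trial at scale $D$.}
Assume $\mathcal G_D$, and let $x=D^z(\tau-\tau_D)$ run from $0$ to $1$.
Tile the complement of $Q$ by cubes $q$ of side $D$, and define
\begin{equation}
W=\sum_q\big[\max(N_q,1)+\max(N'_q,1)\big]\big(1+\mathrm{dist}(0,q)/D\big)^{-\alpha}.
\end{equation}
By Eqs.~\eqref{eq:good} and \eqref{eq:cube}, there is a constant $C_0=C_0(d,\alpha)$ such that $W\le C_0$ at $x=0$ and the drift of $W$ is at most $C_0D^z$.
By convexity, $Y=(1+C_0+C_0x-W)_+$ is a submartingale.
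It starts at a value of at least $1$ and never exceeds $1+2C_0$.
Put $A=2+2C_0$, and take $m$ from Lemma~\ref{lem:screen}.

Say that the trial is \emph{intact} if the only flips in $Q$ since $\tau_D$ are $k\le m$ simultaneous creations in $B_{D/2}$.
While it is intact, each copy keeps its two old excitations in $Q$.
The total flip rate in $Q$ is then at most $\omega_+D^z$, with $\omega_+$ independent of $D$.

If in addition $Y>0$, then
\begin{equation}
\sum_{|j|>D}(n_j+n_j')(1+|j|/D)^{-\alpha}\le1+W\le A.
\label{eq:outside}
\end{equation}
These excitations produce a field of at most $4^\alpha AD^{-\alpha}$ on $B_{D/2}$.
For large $D$, half of the sites of $B_{D/2}$ lie at distance at least $C^{-1}Dm^{-1/d}$ from all new excitations.
Simultaneous creations in $B_{D/2}$ therefore have total rate at least $\omega_-D^z$, with $\omega_->0$ independent of $D$.

Consider
\begin{equation}
Z=Y\,\mathbf 1_{\rm intact}\,g_k(x),
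\qquad
g_k(x)=e^{\omega_+x}\,\frac{[\omega_-(1-x)]^{m-k}}{(m-k)!},
\qquad g_{m+1}=0 .
\end{equation}
We have $g_k'=\omega_+g_k-\omega_-g_{k+1}$.
On an intact trial, flips in $Q$ contribute at least $D^zY(\omega_-g_{k+1}-\omega_+g_k)$ to the drift of $Z$.
Flips outside $Q$ change only $Y$.
Hence $Z$ is a submartingale.
Call the trial a \emph{success} if $\mathcal G_D$ holds and $Z>0$ at $x=1$.
Given the past, and on $\mathcal G_D$, success has probability at least
\begin{equation}
p_0=\frac{\omega_-^m\,e^{-\omega_+}}{m!\,(1+2C_0)}>0,
\end{equation}
which does not depend on $D$.
After a success, the copies agree on $B_D$, have $m$ excitations there, and satisfy Eq.~\eqref{eq:outside}.
The hypotheses of Lemma~\ref{lem:screen} then hold.

\emph{Repeated trials.}
The trial at scale $D$ lies within the time interval $[\frac12(bD)^{-z},2D^{-z}]$.
For any integer $I$ we can therefore choose large scales $D_1\gg D_2\gg\dots\gg D_I$ whose trials are disjoint and end before $T$.
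Let $v_l$ be the probability that the first $l$ trials all fail.
Then $v_l\le v_{l-1}-p_0(v_{l-1}-\eta)$, so $v_I\le\eta+(1-p_0)^I$.
Applying Lemma~\ref{lem:screen} at the end of the first successful trial gives
\begin{equation}
\mathbb P\big(n_0(T)\ne n_0'(T)\big)\le2\eta+(1-p_0)^I.
\end{equation}
Let $I\to\infty$ and then $\eta\to0$.
By translation invariance, $n(T)=n'(T)$ almost surely.
Together with the non-empty case, this gives $\mu_T=\mu'_T$ for every $T$ and proves Proposition~\ref{prop:unique}.
\qed

\end{document}
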